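\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\rd}{\mathrm d}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}

\begin{document}

\title{Wahl's conjecture for complete symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Gaussian map is surjective for any two ample line bundles on the wonderful compactification of a symmetric space. This holds in characteristic $0$, and in characteristic $p$ outside a finite set of primes independent of the line bundles.
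\end{abstract}

\section*{Introduction}

Two line bundles $\cL$ and $\cL'$ on a smooth projective variety $X$ give rise to the \emph{Gaussian map}
$$H^0(X\times X,\cI_\Delta\otimes\cL\boxtimes\cL')\to H^0(X,\Omega^1_X\otimes\cL\otimes\cL').$$
It sends a tensor $\sum x_k\otimes y_k$ with $\sum x_ky_k=0$ to the twisted form $\sum x_k\,\rd y_k$. J.~Wahl \cite{wahl} predicted that it is onto for ample line bundles on a flag variety, and S.~Kumar \cite{kumar} proved this in characteristic $0$. In positive characteristic, V.~Lakshmibai, V.B.~Mehta and A.J.~Parameswaran \cite{LMP} introduced an approach through Frobenius splittings vanishing to maximal order on the diagonal (see \cite{LT}, \cite{T}, \cite{H} for types $A$, $C$, $G_2$). N.~Perrin \cite{perrin} constructed such splittings for cominuscule flag varieties. His method uses the sphericity of their square and an induction from compactifications of symmetric spaces.

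We show that Wahl's statement holds for the wonderful compactifications themselves. By a \emph{complete symmetric variety} we mean the compactification of an adjoint symmetric space constructed by C.~De Concini and C.~Procesi \cite{deCP}. Examples are the wonderful compactifications of adjoint groups and the varieties of complete quadrics.

\begin{theo}\label{main}
Let $X$ be a complex complete symmetric variety. The Gaussian map is surjective for all ample line bundles $\cL$ and $\cL'$ on $X$.
\end{theo}

\begin{coro}\label{modp}
For $\cL$ and $\cL'$ ample we have $H^1(X\times X,\cI_\Delta^2\otimes\cL\boxtimes\cL')=0$. Given a model of $X$ and of its Picard group over some $\Z[1/n]$, this vanishing and Theorem \ref{main} remain true modulo $p$, for all $p$ outside a finite set independent of $\cL$ and $\cL'$.
\end{coro}

The corresponding problem in order zero is the surjectivity of the multiplication of sections. It was raised by G.~Faltings \cite{F}, and solved by S.S.~Kannan \cite{kannan} for group compactifications and by R.~Chiriv\`i and A.~Maffei \cite{CM} in general (see also \cite{ruzzi}, \cite{BGM}). In rank one, $X$ is homogeneous under its automorphism group and Theorem \ref{main} is a case of Kumar's theorem. We know of no earlier general result on these Gaussian maps in higher rank.

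We prove more precisely that the twisted forms in question are generated, over the Cox ring, by Gaussian forms of fundamental degrees (Theorem \ref{gen}). The theorems of Kumar and of Chiriv\`i and Maffei are both used. The passage to Levi subgroups and the pairing of dual modules are also inspired by \cite{CM}. The main argument is a dichotomy for the leading term of a form along the closed orbit. Where its weight is large, the term can be lifted from a flag variety. Where its weight is small, ampleness forces the form to vanish along the boundary. This vanishing allows us to expand it in Gaussian forms built from the Killing form of a Levi subgroup.

We do not construct a splitting as in \cite{LMP}, and the excluded primes are not explicit. Nor do we settle the question for all smooth projective spherical varieties. For toric Fano varieties it would already imply that the lattice points of $P\cap(-P)$ span the ambient space, where $P$ is the anticanonical polytope. This is a weak form of Ewald's conjecture \cite{ewald}.

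\section{Twisted forms on symmetric varieties}

Let $G$ be semisimple and simply connected, let $\theta$ be an involution and let $H=N_G(G^\theta)$. Let $X$ be the wonderful compactification of $G/H$, with base point $o$ and closed orbit $Z$. Choose a $\theta$-stable maximal torus containing a maximal split torus, and a Borel subgroup $B$ containing it with $Bo$ open. Let $P\supset B$ be the parabolic subgroup whose Levi factor has the $\theta$-fixed roots, and let $N$ be its unipotent radical.

For a root $\beta$ set $\bar\beta=\beta-\theta\beta$. The nonzero $\bar\beta$ form a root system $\Psi$ with basis $\si_1,\dots,\si_r$. We call $1,\dots,r$ the \emph{nodes} and number them as in \cite{bou}. Any $X$ is a product of varieties with $\Psi$ irreducible, and the surjectivity of both the multiplication and the Gaussian map passes to products by the K\"unneth formula. We therefore assume that $\Psi$ is irreducible and that $\theta$ fixes no simple factor of $G$ pointwise.

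For $\gamma$ in the span of $\Psi$ write $\gamma=\sum n_j(\gamma)\si_j$. We write $\gamma\geq0$ if all $n_j(\gamma)\ge0$. For weights, $a\le\nu$ means that $\nu-a$ is a sum of $\si_j$'s. We normalise linearisations so that $\cL_a$ has a $B$-eigensection of weight $a$ when $a$ is dominant.

\begin{prop}\label{recall}
(i) The group ${\rm Pic}(X)$ is a lattice of weights with basis the weights of the colours. Each node $i$ carries one colour, whose weight is the fundamental weight $\om_i$ of $\Psi$, except when $X$ is \emph{exceptional}. In that case $\Psi$ is of type $BC_r$ and the node $r$ carries two colours, whose weights are fundamental weights of $G$ with sum $\om_r$. The weight $\om_i$ is spherical, and is a positive combination of the fundamental weights of $G$ attached to the simple roots $\alpha$ with $\bar\alpha=\si_i$.

(ii) Let $s_i\in H^0(X,\cL_{\si_i})$ be the equations of the boundary divisors. Then
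$$A_\nu:=H^0(X,\cL_\nu)=\bigoplus_{a\le\nu,\ a\ {\rm dominant}}s^{\nu-a}V(a),$$
where $V(a)\subset A_a$ is simple of highest weight $a$. Its highest weight vector $f^a$ is a monomial in the equations of the colours.

(iii) The complement $X_0$ of the colours is $N\times\mathbb A^r$, where $\mathbb A^r$ has coordinates $t_i=s_i/f^{\si_i}$. It meets all orbits. In particular the logarithmic tangent bundle is generated by $\fg$.

(iv) If $\lambda$ and $\mu$ are dominant, then $A_\lambda A_\mu=A_{\lambda+\mu}$.
\end{prop}

\begin{proof}
For (i)--(iii) see \cite{deCP}, \cite{deCS} and \cite[Section 1]{CM}. Point (iv) is \cite[Theorem A]{CM}.
\end{proof}

\begin{theo}[Kumar \cite{kumar}]\label{kumar}
If $\cL$ is ample on a complex flag variety $F$, then $H^0(F,\Omega^1_F\otimes\cL^2)$ is spanned by the forms $x\,\rd y-y\,\rd x$ with $x,y\in H^0(F,\cL)$.
\end{theo}

Let $a_j$ be the coefficient of $\om_j$ in $a$. If $X$ is exceptional, $a_r$ is the smaller of the coefficients of the two colours at $r$. Write $\si_k=\sum_jc_{jk}\om_j$. If $\Psi$ is reduced, then $c_{jk}=\langle\si_k,\si_j^\vee\rangle$. In type $BC_r$ one replaces $\si_r^\vee$ by $(2\si_r)^\vee$, so that $c_{rr}=1$ and $c_{r,r-1}=c_{r-1,r}=-1$. The principal submatrix on any connected set of nodes has an inverse with positive entries.

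\begin{defi}
Let $\Gamma(\kappa,\kappa')$ be the image of the Gaussian map of $\cL_\kappa$ and $\cL_{\kappa'}$. Let $\Pi$ consist of the $\om_i$ and the weights of the colours. Set
$$I_\nu=\sum_{\kappa,\kappa'\in\Pi}A_{\nu-\kappa-\kappa'}\,\Gamma(\kappa,\kappa')\ \subset\ H^0(X,\Omega^1_X\otimes\cL_\nu).$$
\end{defi}

\begin{theo}\label{gen}
If $\nu_j\geq2$ for all $j$, then $I_\nu=H^0(X,\Omega^1_X\otimes\cL_\nu)$.
\end{theo}

The proof is completed in Section \ref{final}. For now $\nu$ is arbitrary. Let $\xi_\beta$ be the left invariant form on $N$ dual to the root $\beta$; it has weight $-\beta$. For $a\le\nu$ and $\chi$ in the complex span of $\Psi$, set
$$e^a=s^{\nu-a}f^a,\qquad \dlog\chi=\sum_in_i(\chi)\,\frac{\rd t_i}{t_i}.$$
By Proposition \ref{recall}(iii), a $B$-eigenvector $\varphi\in H^0(X,\Omega^1_X\otimes\cL_\nu)$ of weight $b$ can be written on $X_0$ as
$$\varphi=\sum_\beta m_\beta\,e^{b+\beta}\xi_\beta+e^b\dlog\chi,$$
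with scalars $m_\beta$. The \emph{level} of a nonzero term is the exponent of $e$.

\begin{lemm}\label{lead}
(i) The levels of $\varphi$ are totally ordered. Let $a$ be the largest one, and put $d=\nu-a$ and $d_j=n_j(d)$.

(ii) We have $\varphi=s^d\varphi'$ with $\varphi'\in H^0(X,\Omega^1_X(\log)\otimes\cL_a)$. The restriction $\varphi'|_Z$ is given by the term of level $a$, and $a$ is dominant.

(iii) For any dominant $a\le\nu$, the form $e^a\dlog\chi$ is regular on $X$ if and only if $n_j(\chi)=0$ whenever $d_j=0$, and $\chi_j=0$ whenever $a_j=0$.
\end{lemm}

\begin{proof}
(i) Two levels differ by $\beta-\beta'\in\Z\Psi$, where $\beta$ and $\beta'$ are roots or zero. As $\theta$ acts by $-1$ on $\Z\Psi$, this difference equals $(\bar\beta-\bar\beta')/2$ and lies in the convex hull of $\Psi$. A point of the root lattice in this convex hull is a root or zero, hence is comparable with $0$.

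(ii) The divisibility can be checked on $X_0$. The bundle $\Omega^1_X(\log)|_Z$ embeds in a trivial bundle and $\varphi'|_Z\ne0$. Therefore $\cL_a|_Z$ has sections, and $a$ is dominant.

(iii) The form $\dlog\chi$ has logarithmic poles, with residue $n_j(\chi)$ along $s_j=0$ and residue $-\chi_j$ along the colours at $j$.
\end{proof}

We call the term of level $a$ the \emph{leading term}. It is either a \emph{root term} $e^a\xi_\beta$, up to a scalar, or a \emph{toric term} $e^a\dlog\chi$. In the second case it equals $\varphi$. A leading term is \emph{attained} if it is the leading term of a $B$-eigenvector of $I_\nu$. Only finitely many levels occur in a given weight. By subtraction and induction on the level, it thus suffices to prove that every leading term is attained.

\section{Forms coming from the closed orbit}

\begin{prop}\label{closed}
Let $e^a\xi_\beta$ be a leading term. Let $\kappa\in\Pi$ be such that $(\kappa,\beta)>0$ and $a-2\kappa$ is dominant. If $G=G_2\times G_2$, $\kappa=\om_1$ and a short simple root has coefficient $3$ in $\beta$, assume also that $a-3\kappa$ is dominant. Then $e^a\xi_\beta$ is attained.
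\end{prop}

\begin{proof}
Let $Q\supset P$ be the stabiliser of the line through $f^\kappa$, with unipotent radical $U_Q$. Let $\pi:Z=G/P^-\to F=G/Q^-$ be the projection. The bundle $\cL_\kappa|_Z$ is the pull-back of an ample bundle on $F$.

Write $n\in N$ as $n_Qn_L$, with $n_Q\in U_Q$ and $n_L$ in the Levi factor of $Q$. Then
$$n^{-1}\rd n={\rm Ad}(n_L^{-1})(n_Q^{-1}\rd n_Q)+n_L^{-1}\rd n_L.$$
Hence $\xi_\beta=\sum_kg_k(n_L)\,\eta_k$. Here the $\eta_k$ are independent left invariant forms on the big cell $U_Q\subset F$, dual to the roots which agree with $\beta$ on the centre of the Levi factor.

We bound the poles of $\eta_k$ after pulling back to $G/B^-$. Near a general point of the Schubert divisor of a simple root $\alpha$ of $U_Q$, write an element of the big cell as $n=n'x_\alpha(u)$. Here $n'$ lies in the unipotent radical of the minimal parabolic subgroup of $\alpha$, and $(n',1/u)$ are local coordinates. The factor $n_L$ depends only on $n'$, and
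$$n^{-1}\rd n={\rm Ad}(x_\alpha(-u))(n'^{-1}\rd n')+E_\alpha\,\rd u.$$
So $\eta_k$ has a pole of order at most $2$, unless $\alpha$ is the short simple root of a factor $G_2$ and has coefficient $3$ in $\beta$. In that case the order is at most $3$. For the split involution of $G_2$ we have $\langle\kappa,\alpha^\vee\rangle=2$. Consequently $f^{2\kappa}\eta_k$ is regular on $F$, except in the case singled out in the statement, where $f^{3\kappa}\eta_k$ is regular.

Let $m$ be $2$, respectively $3$. By Lemma \ref{lead}(ii), $f^a\xi_\beta$ is a global section of $\pi^*\Omega^1_F\otimes\cL_a$. Thus $f^{a-m\kappa}g_k$ is a regular $U_Q$-invariant section of $\cL_{a-m\kappa}$ over the big cell of $F$. Since $a-m\kappa$ is dominant, restriction identifies $V(a-m\kappa)^{U_Q}$ with the sections on a fibre of $\pi$. So $f^{a-m\kappa}g_k$ extends to $Z$.

If $m=3$, then $F$ is a product of two five-dimensional quadrics. On a quadric in $\mathbb P^6$, the sections of $\Omega^1(3)$ come from $\mathbb P^6$, because $H^1(\mathbb P^6,\Omega^1(1))=0$ and $\mathcal O(1)$ has no $H^1$ on the quadric. They are therefore spanned by products of linear forms and sections of $\Omega^1(2)$.

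In both cases we obtain
$$f^a\xi_\beta\in V(a-2\kappa)\cdot\pi^*H^0(F,\Omega^1_F\otimes\cL_{2\kappa}).$$
By Theorem \ref{kumar}, the right hand side is contained in the restriction to $Z$ of the $G$-module $V(a-2\kappa)\Gamma(\kappa,\kappa)$. Lift $f^a\xi_\beta$ to a $B$-eigenvector of this module and multiply by $s^d$.
\end{proof}

\section{Forms coming from Levi subgroups}

A set $J$ of nodes defines a parabolic subgroup $G_JU_J\supset P$, opposite to its image under $\theta$. Its Levi factor $G_J$ has as roots the $\beta$ with $\bar\beta$ supported on $J$. Let $G'_J$ be the derived group, let $K_J=(G'_J)^\theta$, and let $\fg'_J=\fk_J\oplus\fp_J$ be the decomposition under $\theta$. Let $w_J$ be the longest element of the Weyl group of $\Psi$ on $J$.

Put $Y_J=G_Jo$. Then $U_J\times Y_J$ is open in $G/H$. The space $\fp_J$ carries no nonzero $K_J$-invariant linear form. If $J$ is connected, every invariant symmetric bilinear form on it is a multiple of the Killing form.

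Call a weight \emph{$J$-balanced} if it is an integral combination of the $\om_j$ and of weights of colours outside $J$. The group $K_J$ then acts trivially on the fibre at $o$ of the corresponding line bundle. We write $\iota_u$ for contraction with the vector field of $u\in\fg$.

\begin{lemm}\label{pair}
(i) Let $\eta,\eta'$ be dominant and $J$-balanced. Assume that $V(\eta)^{U_J}$ and $V(\eta')^{U_J}$ are dual $G'_J$-modules, with dual bases $(x_k)$ and $(y_k)$. Then $\sum x_ky_k$ is a nonzero multiple of $s^\gamma f^{\eta+\eta'-\gamma}$, where $\gamma=\eta-w_J\eta$.

(ii) A $G'_J$-invariant twisted form of $J$-balanced degree vanishes on the $G'_J$-orbits in $Y_J$.
\end{lemm}

\begin{proof}
(i) The sum is a $B$-eigenvector of weight $\eta'+w_J\eta$, so we only need to see that it is nonzero. Evaluation at $o$ gives a nonzero $K_J$-invariant linear form on each of the two modules. These forms span the spaces of invariant forms, which are dual lines because $K_J$ is reductive. Their pairing is the value of the sum at $o$.

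(ii) At $o$ the form gives a $K_J$-invariant linear form on $\fp_J$, which must vanish. The same argument applies at every point of $Y_J$.
\end{proof}

Let $J$ be connected. We choose a node $p\in J$ as follows. In classical types we take the end node of the standard representation, regarding $B_2$ as $C_2$. In types $E_6,E_7,E_8,F_4,G_2$ we take the node $1,7,8,4,1$ of $J$, respectively. Let $q\in J$ be the node opposite to $p$ under $-w_J$, and set
$$\gamma_J=\om_p-w_J\om_p,\qquad \delta_J=\om_p+\om_q-\gamma_J.$$
The coefficients $n_j(\gamma_J)$ for $j\in J$ are all positive. They are given by the following table.
$$\begin{array}{ll|ll}
A & \text{all }1 & E_6 & (2,2,3,4,3,2)\\
C & 2\text{ on short nodes, }1\text{ on the long node} & E_7 & (2,3,4,6,5,4,3)\\
B,\ BC,\ D & \text{at most }2 & E_8 & (4,6,8,12,10,8,6,4)\\
G_2 & (4,2) & F_4 & (2,4,6,4)
\end{array}$$
The node $r$ of $BC_r$ on its own has type $BC_1$. The weight $\delta_J$ is supported on the neighbours of $J$, with $(\delta_J)_j=\sum_{k\in J}|c_{jk}|\,n_k(\gamma_J)$.

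\begin{defi}
Given $a\le\nu$, a connected set $J$ is \emph{admissible} if $\gamma_J\le d$ and $a-\delta_J$ is dominant.
\end{defi}

\begin{prop}\label{levi}
Let $J$ be admissible. A leading term $e^a\xi_\beta$ with $\bar\beta$ supported on $J$ is attained. A regular form $e^a\dlog\chi$ with $\chi$ supported on $J$ belongs to $I_\nu$.
\end{prop}

\begin{proof}
Let $(x_k)$ and $(y_k)$ be dual bases of $V(\om_p)^{U_J}$ and $V(\om_q)^{U_J}$. By Lemma \ref{pair}(i) we may assume that $z:=\sum x_ky_k=s^{\gamma_J}f^{\delta_J}$.

For $u\in\fg'_J$ consider $\sum x_k\,(uy_k)$. Its value at $o$ is a $K_J$-invariant linear function of $u$ vanishing on $\fk_J$, hence is zero. By equivariance $\sum x_k\,(uy_k)=0$ for all $u$. We thus have forms
$$\vartheta_u=\sum x_k\,\rd(uy_k)\in\Gamma(\om_p,\om_q).$$
They are pulled back from $Y_J$ and vanish on the centre of $\fg_J$.

Put $h=\sum x_k(o)y_k$, a $K_J$-fixed vector. For $u,v\in\fg'_J$, the value of $\iota_v\vartheta_u$ at $o$ is, up to sign, $(vuh)(o)$. This bilinear form vanishes if $u$ or $v$ is in $\fk_J$, and it is symmetric on $\fp_J$ because $[\fp_J,\fp_J]\subset\fk_J$. Its trace is $z(o)$ times a nonzero Casimir eigenvalue. So it is a nonzero multiple of the Killing form on $\fp_J$.

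Let $(u_l)$ and $(u^l)$ be dual bases of $\fg'_J$ for the Killing form. We conclude that there is a constant $c\ne0$ such that, for every twisted form $\varphi$ and every $v\in\fg'_J$,
\begin{equation}\label{expand}
\sum_l(\iota_{u_l}\varphi)\,\iota_v\vartheta_{u^l}=c\,z\,\iota_v\varphi\quad\text{on }Y_J.
\end{equation}
Indeed we have just checked this at $o$, and both sides are $G_J$-equivariant.

Now let $\varphi$ be a $B$-eigenvector with the given leading term. For $u\in\fg'_J$, the section $\iota_u\varphi$ lies in $s^dA_a$ by Lemma \ref{lead}(ii). The connected centre of $G_J$ acts on it by the character $a$. It therefore lies in the sum of the spaces $s^{\nu-a'}V(a')^{U_J}$ with $a'\le a$ dominant and $a-a'$ supported on $J$. For such $a'$ we have $\nu-a'\geq d\geq\gamma_J$, and $a'-\delta_J$ is dominant. Since $f^{\delta_J}$ is an eigenvector of $G_JU_J$, all these spaces are divisible by $z$. Hence $\iota_u\varphi=zF_u$ with $F_u\in A_{\nu-\om_p-\om_q}$ invariant under $U_J$. Set
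$$\psi=c^{-1}\sum_lF_{u_l}\vartheta_{u^l}\in I_\nu.$$

Every root $\beta'$ occurring in $\varphi$ is a root of $G_J$, since its level is at most $a$. So $\varphi$ and $\psi$ are both pulled back from $Y_J$. By (\ref{expand}) they agree on the $G'_J$-orbits, and $\psi$ vanishes on the centre of $\fg_J$. It follows that $\varphi-\psi$ is zero or of the form $e^b\dlog\chi'$, where $b$ is the weight of $\varphi$. For a root term this does not affect the leading term. For a toric term supported on $J$, the form $\varphi$ also vanishes on the centre, so $\varphi=\psi$.
\end{proof}

The next statement produces toric terms from simpler ones. Here $J$ need not be connected. We write $a^J$ for the weight obtained from $a$ by deleting the colours at the nodes of $J$.

\begin{prop}\label{contract}
Assume that $s^{\nu'-a'}f^{a'}\dlog\chi\in I_{\nu'}$, where $\nu'$ and $a'$ are nonnegative integral combinations of the $\om_j$. Let $a\le\nu$ be dominant. Assume that
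$$\gamma:=\nu'-w_Ja'\le d\qquad\text{and that}\qquad\eta:=a^J-w_Ja'\ \text{ is dominant}.$$
Then $e^a\dlog\chi'\in I_\nu$ for some $\chi'$ congruent to $\chi$ modulo the $\si_j$ with $j\in J$.
\end{prop}

\begin{proof}
The given form generates a simple $G_J$-module isomorphic to $V(a')^{U_J}$, consisting of forms pulled back from $Y_J$. Let $\varphi_k$ correspond to a basis $(x_k)$ of $V(a')^{U_J}$. The module $V(\eta)^{U_J}$ is dual to it under $G'_J$; let $(y_k)$ be the dual basis. The form $\psi=\sum y_k\varphi_k\in I_{\nu'+\eta}$ is $G'_J$-invariant, so it vanishes on the $G'_J$-orbits by Lemma \ref{pair}(ii).

For $u$ in the centre of $\fg_J$ we have $\iota_u\varphi_k=\pm\chi(u)s^{\nu'-a'}x_k$, with a fixed sign. Lemma \ref{pair}(i) then shows that $\psi$ is a nonzero multiple of $s^\gamma f^{a^J}\dlog\chi'$, where $\chi'$ is the projection of $\chi$ orthogonally to the $\si_j$ with $j\in J$. Multiply by $s^{d-\gamma}f^{a-a^J}$.
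\end{proof}

We shall apply this to two families of forms. First, if $i$ is not the node $r$ of $BC_r$, Proposition \ref{levi} with $J=\{i\}$ and $\nu=3\om_i$ gives
\begin{equation}\label{seed1}
s_if^{3\om_i-\si_i}\dlog\si_i\in I_{3\om_i}.
\end{equation}
Second, let $\om_i-\epsilon\le\om_i$ be dominant. The form $x\,\rd y-y\,\rd x$ with $x=f^{\om_i}$ and $y=s^\epsilon f^{\om_i-\epsilon}$ gives
\begin{equation}\label{seed2}
s^\epsilon f^{2\om_i-\epsilon}\dlog\epsilon\in I_{2\om_i}.
\end{equation}

\section{Proof of the main result}\label{final}

From now on $\nu_j\geq2$ for all $j$. We fix a dominant $a\le\nu$. A node $j$ is \emph{small} if $a_j\le1$ and \emph{large} otherwise. Let $S$ be the set of small nodes. We have
\begin{equation}\label{ineq}
\sum_kc_{jk}d_k=\nu_j-a_j\geq2-a_j.
\end{equation}
In particular a small node $j$ has $d_j\geq1$, and has $d_j\geq2$ as soon as $\sum_{k\ne j}|c_{jk}|d_k\geq2$. Thus the inequality $d_j\geq2$ propagates from any node to its small neighbours.

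\begin{lemm}\label{adm}
Assume that $\Psi$ is not of type $G_2$. Let $J$ be connected, with all its neighbours large.

(i) If $J$ is of classical type and $\gamma_J\le d$, then $J$ is admissible.

(ii) Let $J$ be of exceptional type. If $J\subset S$, then $J$ is contained in an admissible set. If $J\setminus S=\{i\}$ and $a_i\le3$, then $i$ lies in an admissible set.

(iii) A connected component of $S$ is contained in an admissible set, unless $\Psi=BC_r$, the component is $\{r\}$ and $d_r=1$.
\end{lemm}

\begin{proof}
(i) By the table, $(\delta_J)_j\le2$ for all $j$, except for $E_7\subset E_8$, where $(\delta_J)_8=3$. Note for this that both sides of a double bond are of type $A$.

(ii) Let $\rho$ be the sum of the fundamental weights of $J$, all weights being taken for $J$. By (\ref{ineq}) and the positivity of the inverse Cartan matrix, the restriction of $d$ to $J$ is at least $\rho$, respectively $\rho-2\om_i$.

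In type $E$, every $\om_i$ is coefficientwise at most $\om_4$. The coefficients of $\rho-2\om_4$ in types $E_6$, $E_7$, $E_8$ are
$$(4,5,7,9,7,4),\quad(9,\tfrac{25}2,17,24,\tfrac{39}2,14,\tfrac{15}2),\quad(26,38,51,75,62,48,33,17).$$
These exceed the coefficients of $\gamma_J$. So $J$ is admissible, unless $J=E_7\subset E_8$ and $a_8=2$. In that case $d\geq\rho-2\om_4-\om_8$ in $E_8$, where $\om_8=(2,3,4,6,5,4,3,2)$, and the whole diagram is admissible.

In type $F_4$ we have $\rho=(8,15,21,11)$. If $i\neq2$, then $d\geq\rho-2\om_3=(4,7,9,5)\geq\gamma_J$. If $i=2$, then $d$ is the sum of $\rho-2\om_2=(2,3,5,3)$ and of a dominant weight. If that weight is nonzero, it is at least $\om_4=(1,2,3,2)$ and $J$ is admissible. If it is zero, then $a_1=1$ and $\{2,3,4\}$ is admissible.

(iii) Type $A$ follows from $d_j\geq1$, and exceptional types follow from (ii). In the remaining types of rank at least $2$, one node has $d_j\geq2$ by (\ref{ineq}). It is the short node of the double bond in types $B$ and $C$, the branch node in type $D$, and the node $r$ in type $BC$. By propagation $d_j\geq2$ on the whole component, and (i) applies. It also applies to $BC_1$ if $d_r\geq2$.
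\end{proof}

\begin{prop}\label{root}
If $\Psi$ is not of type $G_2$, every leading root term $e^a\xi_\beta$ is attained.
\end{prop}

\begin{proof}
If the support of $\bar\beta$ contains a large node $i$, apply Proposition \ref{closed} with $\kappa=\om_i$. Otherwise this support lies in a component of $S$, and we apply Lemma \ref{adm}(iii) and Proposition \ref{levi}.

There remains the case where $\Psi=BC_r$, the support is $J=\{r\}$ and $d_r=1$. Then $a_r=1$ by (\ref{ineq}). The weight $b=a-\beta$ is dominant. The simple factor of $G'_J$ containing $\beta$ has type $C_n$ with $n\geq3$, $F_4$, or $A_n$ with $n\geq2$.

In the first two cases $a$ restricts to the highest short root, so $b$ restricts to $0$. In the third case $X$ is exceptional, and $a$ restricts to $m\varpi_1+m'\varpi_n$ with $m,m'\geq1$. If $\beta$ involves $\alpha_1$ and $m\geq2$, or involves $\alpha_n$ and $m'\geq2$, apply Proposition \ref{closed} with the corresponding colour. Otherwise the dominance of $b$ forces $\beta$ to be the highest root and $m=m'=1$. Again $b$ restricts to $0$.

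When $b$ restricts to $0$, a $B$-eigenvector with this leading term is $G'_J$-invariant and has $J$-balanced degree. By Lemma \ref{pair}(ii) it cannot involve $\xi_\beta$. So this case does not occur.
\end{proof}

\begin{prop}\label{toric}
If $\Psi$ is not of type $G_2$, every regular form $e^a\dlog\chi$ belongs to $I_\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{lead}(iii) and the invertibility of principal submatrices of $(c_{jk})$, such a $\chi$ is determined by the $n_i(\chi)$ with $a_i>0$ and $d_i>0$. For each such $i$ we construct a form $e^a\dlog\chi^{(i)}\in I_\nu$. We require $\chi^{(i)}-\si_i$ to be supported on $\{j:a_j=0\}$ if $i$ is small, and on $S$ if $i$ is large. By triangularity this proves the proposition.

Suppose that $i$ lies in an admissible set $J$. Choose $\chi^{(i)}$ with $\chi^{(i)}-\si_i$ supported on $\{j\in J:a_j=0\}$ and with $\chi^{(i)}_j=0$ on that set. The neighbours of $J$ have $a_j>0$, so the form is regular. It lies in $I_\nu$ by Proposition \ref{levi}.

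By Lemma \ref{adm}(iii) this treats all small $i$, except when $\Psi=BC_r$ and $i=r$ is a component of $S$. There we take a multiple of (\ref{seed2}) with $\epsilon=\si_r$. This is possible because $2\om_r-\si_r=\om_r+\om_{r-1}$, with the convention $\om_0=0$.

Now let $i$ be large, and set $\gamma=w_S\si_i$. This is a root of $\Psi$ with $\gamma_j\geq0$ for $j\in S$, with $\gamma_i\geq-1$, and with $\gamma_j\geq-2$ for all $j$.

We claim that $\gamma\le d$. Let $S'$ be a component of $S$ adjacent to $i$ at the node $k$, and put $m=|c_{ki}|$. Let $\varpi$ be the fundamental weight of $S'$ at $k$, let $\varpi^*$ be its opposite, and let $\rho'$ be the sum of the fundamental weights of $S'$. The parts of $\gamma$ and $d$ supported on $S'$ satisfy
\begin{equation}\label{compare}
\gamma|_{S'}=m(\varpi+\varpi^*),\qquad d|_{S'}\geq\rho'+m\varpi,
\end{equation}
the second by (\ref{ineq}) and $d_i\geq1$. If $m=1$, this gives the claim on $S'$. If $m=2$, then $S'$ is of type $A$ with end node $k$. All coefficients of $\gamma|_{S'}$ then equal $2$, while $d_j\geq2$ on $S'$ by propagation. The claim follows.

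If $\Psi=BC_r$ and $i=r$, then $\gamma_r\geq0$. Proposition \ref{contract} applies to (\ref{seed2}) with $\epsilon=\si_r$ and $J=S$, since $\eta=a^S+\gamma-2\om_r$ is dominant.

For any other large $i$, we try Proposition \ref{contract} on (\ref{seed1}) with $J=S$. Here $\eta=a^S+\gamma-3\om_i$, which is dominant if $a_i+\gamma_i\geq3$. We may therefore assume that $a_i+\gamma_i\le2$, and in particular $a_i\le3$. We show that $i$ then lies in an admissible set.

Let $J$ be the component of $S\cup\{i\}$ containing $i$. If $J$ is of exceptional type, use Lemma \ref{adm}(ii). If $J$ is classical and $d_i\geq2$, then $d_j\geq2$ on $J$ by propagation, and Lemma \ref{adm}(i) applies.

Finally let $d_i=1$. We have
$$0\le\nu_i-a_i-\gamma_i=\sum_{k\ne i}c_{ik}\,(d_k-n_k(\gamma)),$$
and every term on the right is nonpositive. So $d_k=n_k(\gamma)$ for each neighbour $k$ of $i$. If $k$ is small with $m=1$, equality in (\ref{compare}) forces $S'=\{k\}$ and $\nu_k-a_k=1$, whence $a_k=1$. If no small neighbour has $m=2$, it follows that $\{i\}$ is admissible. If one has $m=2$, with component $S'$, then $\{i\}\cup S'$ is of type $C$. It is admissible because $d_j\geq2$ on $S'$ and any other neighbour $k$ of $i$ has $a_k\geq1$.
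\end{proof}

\begin{prop}\label{g2}
If $\Psi$ is of type $G_2$, every leading term is attained.
\end{prop}

\begin{proof}
Here either $G=G_2$ with the split involution, or $G=G_2\times G_2$. We have $\om_1=2\si_1+\si_2$ and $\om_2=3\si_1+2\si_2$. The set $\{1\}$ is admissible if $d_1\geq1$ and $a_2\geq1$. The set $\{2\}$ is admissible if $d_2\geq1$ and $a_1\geq3$. The whole diagram is admissible if $d_1\geq4$ and $d_2\geq2$.

\emph{Toric terms.} If $a=0$ there is no nonzero toric term.

Let $a_1,a_2>0$. If $d_1\geq1$, we obtain $\chi=\si_1$ from $\{1\}$. If $d_2\geq1$ and $a_1\geq3$, we obtain $\chi=\si_2$ from $\{2\}$. If $d_2\geq1$ and $a_1\le2$, then $d_1\geq2$ by (\ref{ineq}), and a multiple of (\ref{seed2}) with $i=1$ and $\epsilon=\om_1$ gives $\chi=2\si_1+\si_2$.

If exactly one $a_j$ vanishes, one nonzero form suffices. Let $a_1=0$. We may assume $d_2\geq1$, and then $d_1\geq3$. Apply Proposition \ref{contract} to the last form with $J=\{1\}$. Here $\gamma=3\si_1+\si_2$ and $\eta=\om_1+(a_2-1)\om_2$.

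Let $a_2=0$, so that $d_2\geq1$, and assume $d_1\geq1$. If $a_1\geq4$, apply Proposition \ref{contract} to (\ref{seed1}) with $i=1$ and $J=\{2\}$. Here $\gamma=\si_1+\si_2$ and $\eta=(a_1-4)\om_1+\om_2$. If $a_1\le3$, then $d\geq2\om_2-\om_1=4\si_1+3\si_2$, and the whole diagram is admissible.

\emph{Root terms.} Assume first that $a_1\geq3$ or $a_2\geq2$. Proposition \ref{closed} applies, except in two cases. In the first, $\bar\beta=\si_2$, $a_1\geq3$ and $a_2\le1$. In the second, $\bar\beta=\si_1$, $a_1\le1$ and $a_2\geq2$. In both cases the support of $\bar\beta$ is admissible.

If $a_1\le2$ and $a_2\le1$, the whole diagram is admissible unless
$$\nu=2\om_1+2\om_2,\qquad a=2\om_1+\om_2,\qquad d=\om_2.$$
Consider this last case. The equality $\bar\beta=\si_2$ is impossible. Indeed, for $G_2\times G_2$ the weight $a-\beta$ would not be dominant. In the split case it would restrict to $0$ on $G'_{\{2\}}$, contradicting Lemma \ref{pair}(ii). Proposition \ref{closed} with $\kappa=\om_1$ and the dominance of $a-\beta$ now leave only one possibility: $G=G_2\times G_2$ and $\beta$ is the highest root of one factor, say the first.

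The module $V(\om_2)$ is the tensor product of the two adjoint modules. For $u$ in the Lie algebra of the first factor, let $y_u\in V(\om_2)$ be the product of $u$ with a highest weight vector of the second factor. Put $x=f^{2\om_1}$ and $z=s^{\om_2}\in A_{\om_2}$. With dual bases $(u_l)$ and $(u^l)$, consider
$$\psi=\sum_l(u_lx)\,\bigl(z\,\rd y_{u^l}-y_{u^l}\,\rd z\bigr)\in I_\nu.$$
It is a $B$-eigenvector of weight $a-\beta$.

The section $\sum(u_lx)y_{u^l}$ vanishes on $Z$, since it has weight $a-\beta\ne a$. So $\psi/z$ restricts on $Z$ to $\sum(u_lx)\,\rd y_{u^l}$. At the base point of $Z$, the value of this form in the direction $E_\beta$ is a nonzero multiple of the value of $[E_\beta,E_{-\beta}]x=2x$. It is therefore nonzero, and $\psi$ has leading term a multiple of $e^a\xi_\beta$.
\end{proof}

Propositions \ref{root}, \ref{toric} and \ref{g2} prove Theorem \ref{gen}.

\begin{proof}[Proof of Theorem \ref{main}]
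Let $\lambda$ and $\mu$ be ample and put $\nu=\lambda+\mu$. For $\kappa,\kappa'\in\Pi$, the weights $\lambda-\kappa$ and $\mu-\kappa'$ are dominant. Hence $A_{\nu-\kappa-\kappa'}=A_{\lambda-\kappa}A_{\mu-\kappa'}$ by Proposition \ref{recall}(iv). If $\sum x_ky_k=0$, then
$$\sum(zx_k)\,\rd(z'y_k)=zz'\sum x_k\,\rd y_k$$
for all sections $z$ and $z'$. Therefore $I_\nu\subset\Gamma(\lambda,\mu)$, and Theorem \ref{gen} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modp}]
Ample line bundles on $X$ have no higher cohomology \cite{BI}. With Proposition \ref{recall}(iv) this gives $H^1(X\times X,\cI_\Delta\otimes\cL\boxtimes\cL')=0$. So $H^1(X\times X,\cI_\Delta^2\otimes\cL\boxtimes\cL')$ is the cokernel of the Gaussian map, and it vanishes.

After enlarging $n$, the model is smooth and projective, and the line bundles of the colours are globally generated on it. Let $W$ be the total space over $X\times X$ of the sum of their duals, taken on both factors. It is proper over the spectrum of a finitely generated $\Z[1/n]$-algebra. The ample classes are the sum of all colours plus a nonnegative combination of colours. For each $j$, the direct sum
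$$\bigoplus_{\lambda,\mu\ {\rm ample}}H^j(X\times X,\cI_\Delta^2\otimes\cL_\lambda\boxtimes\cL_\mu)$$
is thus the cohomology of a coherent sheaf on $W$, hence a finitely generated module over that algebra. By generic freeness, all these modules become free over $\Z[1/n]$ after enlarging $n$ once more. They then commute with reduction modulo $p$, and the one with $j=1$ is zero. This vanishing implies the surjectivity of the Gaussian map modulo $p$.
\end{proof}

\end{document}
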